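# A short proof of the sharp Aubin inequality on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Wei, Yan and Ye on the Sobolev inequality on $\mathbb S^n$, $n\ge3$, under a zero-barycenter condition. For $n\ge4$ we prove a stronger statement, in which the barycenter condition is imposed on a potential instead of on the function. For $n=3$ we use a direct estimate and one first variation.

## 1. Introduction

Let $n\ge3$ and let $\sigma$ be the uniform probability measure on $\mathbb S^n\subset\mathbb R^{n+1}$. Integrals and norms refer to $\sigma$ unless another measure is shown. Put
$$p=\frac{2n}{n-2},\qquad \alpha=2^{-2/n},\qquad \gamma=1-\alpha,\qquad \beta=\frac{4\alpha}{n(n-2)},\qquad E(u)=\int \big(u^2+\beta|\nabla u|^2\big).$$
A measure $\rho$ is *centered* if $\int\xi\,d\rho=0$.

**Theorem 1** (Wei–Yan–Ye [13]). *If $u\in H^1(\mathbb S^n)$ and $|u|^p\sigma$ is centered, then $\|u\|_p^2\le E(u)$. Equality holds if and only if $u$ is constant. Both coefficients of $E$ are optimal.*

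**Previous results.** Aubin [1] obtained the gradient coefficient $\beta+\varepsilon$, with an $L^2$ coefficient depending on $\varepsilon$. Chang–Yang [3], Li [8] and Wang–Zhang [10] improved the Sobolev gradient coefficient while keeping the $L^2$ coefficient $1$. Frank–Jin–Wang–Xiong [5] and Zhou–Zou [11] reached $\beta$ with some finite $L^2$ coefficient. The even and axially symmetric cases of Theorem 1 are in [12].

The only proof of the full theorem that I know is that of [13]; its scheme was adapted to the trace inequality in [9]. It studies a relaxed problem with atoms, proves regularity, and classifies stable critical points. The Lagrange multiplier of the constraint enters the second variation through third moments. Controlling these takes separate long arguments for $n=3$, $n=4$, $n=5,6$ and $n\ge7$.

**What is new.** Call $V\ge0$ *admissible* if $V^{n/2}\sigma\le\rho$ for some centered probability measure $\rho$.

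**Theorem 2.** *Let $n\ge4$ and let $V$ be admissible. Then $\int Vu^2\le E(u)$ for every $u\in H^1(\mathbb S^n)$, and equality forces $u$ to be constant.*

Taking $\|u\|_p=1$ and $V=|u|^{p-2}$ gives the inequality and equality case of Theorem 1 for $n\ge4$. The stronger statement is easier because $u$ and $V$ vary independently. The second variation then has a free parameter, which replaces the third-moment analysis. Atoms need no separate treatment, and no regularity theory is used.

For $n=3$ we use no second variation. A direct estimate settles the case $\|u\|_2^2\le0.68\|u\|_6^2$, and adding an affine function to $u$ settles the rest.

Some arithmetic with explicit constants remains. We bypass, and do not reprove, the classification of stable critical points in [13].

**Credit.** Using the second variation at a centered minimizer goes back to Frank and Lieb [6]. Duality between functions and potentials is standard; see [4], and [7] for a centered logarithmic version on $\mathbb S^2$. The test functions for (R) below come from [13, §5]. The partition of unity, the averaged kernel and the sextic polynomial in Section 5 come from [13, §6]. Everything needed about them is proved here.

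## 2. Standard facts

Let $P=1-\frac4{n(n-2)}\Delta$, so that $E(w)=\alpha\langle w,Pw\rangle+\gamma\int w^2$. We use the classical sharp Sobolev inequality [2] and its dual:
$$\|w\|_p^2\le\langle w,Pw\rangle,\qquad \langle f,P^{-1}f\rangle\le\|f\|_{p/(p-1)}^2. \tag{1}$$
If the $\chi_i$ are Lipschitz and $\sum\chi_i^2=1$, then
$$\sum_i\int|\nabla(\chi_iw)|^2=\int|\nabla w|^2+\int w^2\sum_i|\nabla\chi_i|^2. \tag{2}$$

For $|\eta|<1$ there is a conformal map $\Phi_\eta$ of $\mathbb S^n$ with factor $\Omega_\eta=\sqrt{1-|\eta|^2}/(1-\eta\cdot\xi)$. It equals $(\xi-\eta)/(1-\eta\cdot\xi)$ followed by an invertible linear map. Hence the push-forward of $\rho$ by $\Phi_\eta$ is centered if
$$\int\frac{\xi-\eta}{1-\eta\cdot\xi}\,d\rho=0. \tag{3}$$
Set $\tilde w\circ\Phi_\eta=\Omega_\eta^{1-n/2}w$ and $\tilde V\circ\Phi_\eta=\Omega_\eta^{-2}V$. This pushes forward $|w|^p\sigma$ and $V^{n/2}\sigma$, and preserves $\langle w,Pw\rangle$ and $\int Vw^2$. Moreover
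$$E(\tilde w)=E_\eta(w):=E(w)+\gamma\int(\Omega_\eta^2-1)w^2. \tag{4}$$

**Optimality in Theorem 1.** Constants give equality, so the $L^2$ coefficient is optimal. Cutting off concentrating extremals of (1) gives $w_j$ supported in a small cap, with $\|w_j\|_p=1$, $\|w_j\|_2\to0$ and $\langle w_j,Pw_j\rangle\to1$. The even functions $u_j(\xi)=w_j(\xi)+w_j(-\xi)$ satisfy $\|u_j\|_p^2=2\alpha$, $\|u_j\|_2\to0$ and $\beta\|\nabla u_j\|_2^2\to2\alpha$. So $\beta$ is optimal.

## 3. Theorem 2: four inequalities for a minimizer

Let $n\ge4$, and let $a$ be the infimum of $E(u)$ over pairs $(u,V)$ with $V$ admissible and $\int Vu^2=1$. By Hölder's inequality, (1) and the pair $(1,1)$, we have $\alpha\le a\le1$.

**Lemma 3.** *If $a<1$, the infimum is attained.*

*Proof.* Take a minimizing sequence with $u_j\rightharpoonup u$ in $H^1$, $u_j\to u$ a.e., $V_j\rightharpoonup V$ in $L^{n/2}$, and $\rho_j\rightharpoonup\rho$. By convexity $V^{n/2}\sigma\le\rho$, so $V$ is admissible. Let $w_j=u_j-u$. Then $E(w_j)\to t:=a-E(u)\ge0$.

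Since $\int(1+e\cdot\xi)\,d\rho_j=1$ for unit vectors $e$, each cap $\{e\cdot\xi\ge1-\varepsilon\}$ has $\rho_j$-mass at most $1/(2-\varepsilon)$. Apply Hölder's inequality, (1) and (2) to a partition of unity subordinate to such caps. This gives
$$\int V_jw_j^2\le(2-\varepsilon)^{-2/n}\langle w_j,Pw_j\rangle+C_\varepsilon\|w_j\|_2^2.$$
Thus $\limsup\int V_jw_j^2\le t$. Also $uw_j\to0$ in $L^{p/2}$, because $|w_j|^{p/2}\rightharpoonup0$ in $L^2$. Therefore
$$1\le\int Vu^2+t\le\frac{a-t}a+t.$$
As $a<1$, this forces $t=0$, and $(u,V)$ is a minimizer. ∎

It now suffices to prove that **$u$ is constant for every minimizer $(u,V)$.** Indeed, $\int V\le1$ then gives $a=u^2\ge\int Vu^2=1$. So $a<1$ is impossible by Lemma 3, and every nonzero case of equality is, after scaling, a minimizer.

Fix a minimizer and a corresponding measure $\rho$. Put
$$\mu=Vu^2\sigma,\qquad \nu=a^{-1}u^2\sigma,\qquad r=\nu(\mathbb S^n),\qquad M=\int\xi\xi^T\,d\rho.$$
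Then $\mu$ is a probability measure and $\frac\beta a\int|\nabla u|^2=1-r$. Our goal is $r=1$. The weak equation $u-\beta\Delta u=aVu$, tested with $f^2u$ for Lipschitz $f$, gives
$$a^{-1}E(fu)=\int f^2\,d\mu+\beta\int|\nabla f|^2\,d\nu. \tag{5}$$

For a unit eigenvector $e$ of $M$, write $x=e\cdot\xi$ and
$$m=\int x^2\,d\rho,\qquad q=\int x^2\,d\mu,\qquad N=\int x^2\,d\nu,\qquad J=\frac{1-m}m.$$
We have $0<N<r$, and $0<m<1$ since $V\not\equiv0$. Over an orthonormal eigenbasis, $\sum m=\sum q=1$. We use the constants
$$b=n\beta,\qquad g=n\gamma,\qquad \delta=1-\tfrac2n,\qquad D=1+(n+1)\beta,\qquad m_0=\tfrac1{n+1},\qquad k_0=\tfrac{n-2}2.$$

**Lemma 4.** *For every eigenvector and every $k\in\mathbb R$,*
$$bk^2(r-N)+g\big((4k+3)N-r\big)+(\delta J^2-4kJ+2J+2)q-2\ge0, \tag{Q}$$
$$q+\beta r-DN\ge0, \tag{K}$$
$$b(r-N)-g(N+\tau^2mr)-s_1q+s_0m\ge0. \tag{R}$$
*Here (R) holds in each of the following cases:*

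1. *$\tau^2=\theta\in(0,1]$ with $n(1-\alpha^2)\le1+1/\theta$, and $s_0=s_1=1+\theta$;*
2. *$n=4$, $\tau>0$, $s_0=2\tau^2$ and $s_1=4\tau-2$.*

*If $m$ is the largest eigenvalue and $d(m):=\frac{2+b}{2g}(1-m)-m>0$, then*
$$|q-m|\le\frac{m(1-r)}{d(m)}. \tag{Y}$$

*Proof of (K).* Test the equation with $x^2u$, use $\Delta x^2=2-2(n+1)x^2$, and drop the term $\int x^2|\nabla u|^2\ge0$.

*Proof of (Q).* For small $\varepsilon$ let $\eta=\varepsilon e$, $f=1+\varepsilon kx$ and
$$h=\frac{(1-\varepsilon x)(1+\varepsilon x/m)}{1-\varepsilon^2}.$$
Then $h\rho$ is a probability measure satisfying (3). By (4) and the definition of $a$, we get $E_\eta(fu)\ge a\int h^{2/n}f^2\,d\mu$. By (5), this reads
$$\int f^2(1-h^{2/n})\,d\mu+\int\big[\beta|\nabla f|^2+\gamma f^2(\Omega_\eta^2-1)\big]\,d\nu\ge0.$$
Up to $O(\varepsilon^3)$,
$$n(h^{2/n}-1)=2\varepsilon Jx+\varepsilon^2\big(2-2x^2/m-\delta J^2x^2\big),\qquad \Omega_\eta^2-1=2\varepsilon x+\varepsilon^2(3x^2-1).$$
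The coefficient of $\varepsilon$ must vanish, so
$$J\int x\,d\mu=g\int x\,d\nu. \tag{6}$$
The coefficient of $\varepsilon^2$ must be nonnegative, which is (Q).

*Proof of (Y).* Let $\psi$ be continuous and orthogonal in $L^2(\rho)$ to the affine functions. Then $(1+\varepsilon\psi)^{2/n}V$ is admissible for small $\varepsilon$, so $\int\psi\,d\mu=0$. Hence $\mu=(1+y\cdot\xi)\rho$ for some vector $y$, and $|q-m|\le m|y|$.

Now $\int\xi\,d\mu=My$, and (6) gives $(I-M)y=g\int\xi\,d\nu$. Testing the equation with $\xi u$ gives
$$\frac\beta a\int\xi|\nabla u|^2=\int\xi\,d\mu-\Big(1+\frac b2\Big)\int\xi\,d\nu=-d(M)y.$$
Since $d$ is decreasing, $d(m)|y|\le1-r$.

*Proof of (R).* Let $z=x/\sqrt m$ and $h_\pm=(1\pm z)^2/4$. Then $\int h_\pm\,d\rho=\frac12$, so $\|h_\pm^{2/n}V\|_{n/2}\le\alpha$. By Hölder's inequality, (1), $a\le1$ and (5),
$$\int h_\pm^{2/n}f^2\,d\mu\le\frac\alpha a\langle fu,P(fu)\rangle=\int f^2\,d\mu+\int\big(\beta|\nabla f|^2-\gamma f^2\big)\,d\nu. \tag{7}$$

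In case 2, take $f=\tau\pm z$ and average the two inequalities. Since $h_\pm^{1/2}\ge(1\pm z)/2$, the averaged integrand on the left is at least $\frac{\tau^2}2+(\tau+\frac12)z^2$. This gives (R).

In case 1, use the positive parts of $z+\tau$ and $z-\tau$ with $h_+$, and their negative parts with $h_-$. Half the sum of the four inequalities is
$$\int\big(F(z)-z^2-\theta\big)\,d\mu\le\frac{\beta(r-N)-\gamma(N+\theta mr)}m.$$
Here $F$ is even, and $F(z)=(z^2+\theta)(\frac{1+z}2)^{4/n}$ for $z\ge\tau$. On $[-\tau,\tau]$, $F$ is the even part of $\psi(z)=(z+\tau)^2(\frac{1+z}2)^{4/n}$. It remains to show that
$$F(z)\ge z^2+\theta+\tfrac{1+\theta}n(z^2-1). \tag{8}$$

For $z\ge\tau$, use $w^{4/n}\ge1+\frac4n\log w$. It then suffices that
$$4\log\frac{1+z}2-\frac{(1+\theta)(z^2-1)}{z^2+\theta}\ge0.$$
The derivative of the left side has the sign of $\frac{2(z^2+\theta)^2}{z(1+z)}-(1+\theta)^2$, which increases for $z\ge\tau$ and vanishes at $z=1$. So the left side has its minimum $0$ at $z=1$.

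On $(-\tau,\tau)$, expand $(z+\tau)^2$ in powers of $1+z$. Since $4/n\le1$ and $\tau\le1$, each of the three resulting terms of $\psi$ has nonpositive fourth derivative. So $F'$ is concave on $[0,\tau]$ with $F'(0)=0$, and therefore $F$ is a concave function of $z^2$ there. Inequality (8) holds at $z=\tau$ by the previous paragraph. It holds at $z=0$, where $F=\alpha^2\theta$, by the assumption on $\theta$. Hence it holds in between. ∎

## 4. Theorem 2: the four inequalities force $r=1$

This section is elementary. Note that $b=4\alpha/(n-2)$ decreases with $n$, while $g$ increases and satisfies $1<g<2\log2<1.4$.

### Step 1. There are no large eigenvalues

Given $\kappa\in[0,\frac12]$ and $\lambda\ge0$, put
$$k=\frac{\delta J}4+\kappa,\qquad \omega=\frac{2+\lambda+(2-4\kappa)J}{s_1}.$$
In the sum (Q) $+\,\lambda$(K) $+\,\omega$(R), the unknown $q$ cancels. What remains is
$$S_0(1-r)+S_1(r-N)+S_2N\ge0, \tag{9}$$
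where
$$\begin{aligned}
S_0&=\omega s_0m-2,\\
S_1&=S_0+bk^2-g+\omega(b-g\tau^2m)+\lambda\beta,\\
S_2&=S_0+g\big(4k+2-\omega(1+\tau^2m)\big)-\lambda(1+b).
\end{aligned}$$

First take $\kappa=\lambda=0$ and case 1 of (R). Then
$$S_0=0,\qquad S_2=gJ\Big(\delta-\frac2{1+\theta}\Big)<0,\qquad S_1=b\Big(\frac{\delta^2J^2}{16}+\frac{2(1+J)}{1+\theta}\Big)-g\,\frac{1+3\theta}{1+\theta}.$$
Since $S_1$ increases with $J$, (9) fails for all $J\le J_n$, with the following permitted values of $\theta$.

| $n$ | 4 | 5 | 6 | 7 to 10 | $\ge11$ |
|---|---|---|---|---|---|
| $\theta$ | 1 | 0.88 | 0.8 | 0.7 | 0.56 |
| $J_n$ | 0.6 | 1.14 | 1.5 | 1.8 | 3 |
| upper bound for $S_1$ at $J_n$ | −0.07 | −0.01 | −0.08 | −0.06 | −0.007 |

For the last column, use $n(1-\alpha^2)<4\log2$, $\delta\le1$, and the values of $b$ and $g$ at $n=11$.

For $n\le10$ we exclude further intervals, using the choices in the next table. In each row, each $S_i$ is an affine function of $m$ plus a polynomial in $J$ with nonnegative coefficients. So it is convex in $m$, and only the endpoints need checking. The last two columns are upper bounds for $(S_0,S_1,S_2)$ there.

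| $n$ | (R) with | $\kappa$ | $\lambda$ | range of $J$ | left endpoint | right endpoint |
|---|---|---|---|---|---|---|
| 4 | $\tau=9/8$ | 1/4 | 0.53 | $[0.6,1]$ | −.01, −.24, −.05 | −.21, −.04, −.09 |
| 4 | $\tau=3/2$ | 1/2 | 1.48 | $[1,7/3]$ | −.04, −.05, −.50 | −.82, −.04, −.05 |
| 5 | $\theta=0.88$ | 1/2 | 1.33 | $[1.14,2]$ | −.44, −.02, −.47 | −.89, −.02, −.04 |
| 6 | $\theta=0.8$ | 1/2 | 1.84 | $[1.5,3]$ | −.46, −.16, −1.06 | −1.04, −.07, −.08 |
| 7 to 10 | $\theta=0.7$ | 1/2 | 2.5 | $[1.8,3]$ | −.39, −.06, −1.22 | −.87, −.03, −.20 |

Thus (9) fails on these intervals too. So every eigenvalue satisfies
$$m<0.3\quad(n=4),\qquad m<\tfrac13\quad(n=5),\qquad m<\tfrac14\quad(n\ge6).$$

From now on, $c(k)=g(4k+3)-bk^2$ denotes the coefficient of $N$ in (Q), and
$$C(k)=\delta J^2-4kJ+2J+2+c(k)_+/D.$$

### Step 2. The dimensions $n=4,5$

Take the largest eigenvalue, so that $m\ge m_0$. Put $k=k_0$ in (Q) and add $c(k_0)/D>0$ times (K). This gives
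$$2\le\Pi r+C(k_0)q,\qquad \Pi=bk_0^2-g+\beta c(k_0)/D.$$
The function $\ell(m)=mC(k_0)$ is convex. Both inequalities used are equalities at $m=q=N=m_0$, $r=1$. Hence $\Pi+\ell(m_0)=2$.

On the range left by Step 1, we claim that $\ell(m)\le\ell(m_0)$ and $|\ell(m)|<\Pi\,d(m)$.

- For $n=4$, we have $\Pi=1.109\ldots$ and $C(k_0)=\frac12J^2-2J+4.452\ldots>0$. At $m=0.2$ and $m=0.3$, the values of $\ell$ are $0.890\ldots$ and $0.752\ldots$, and those of $\Pi d$ are $1.071\ldots$ and $0.798\ldots$. Convexity gives both claims.
- For $n=5$, we have $\Pi=1.850\ldots$ and $C(k_0)=0.6J^2-4J+5.897\ldots\in(-1,1)$ for $2\le J\le5$. So $|\ell|<\frac13$, while $\Pi d>0.9$. Also $\ell(\frac13)<0.1<\ell(\frac16)$.

By (Y),
$$2\le\Pi r+\ell(m_0)+\frac{|\ell(m)|}{d(m)}(1-r)=2-\Big(\Pi-\frac{|\ell(m)|}{d(m)}\Big)(1-r).$$
Hence $r=1$.

### Step 3. The dimensions $n\ge6$

Write $q=r(m_0+q')$, $N=r(m_0+N')$ and $t=\delta J/2$. Since $r\le1$, (Q) implies
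$$0\le m_0\Big[\frac4\delta(k-t)^2-\frac{4g}{n-2}(k-k_0)^2+2(J-n)\Big]+c(k)N'+(\delta J^2-4kJ+2J+2)q'.$$
By $N\ge0$ and (K), we have $-m_0\le N'\le q'/D$. Also $-c(k)\le\frac{4g}{n-2}(k-k_0)^2$, because $g>\alpha$. Hence
$$0\le m_0\Big[\frac4\delta(k-t)^2+2(J-n)\Big]+C(k)q'. \tag{10}$$

*Claim: $C(t)<0$ for every eigenvalue, and also for $J=n$.*

Since $\alpha\ge1-2/n$, we have $D\ge1+4/n$. So $g/D\le G:=1.4n/(n+4)$. For $s\ge0$ it follows that
$$C(t+s)\le U(J)-4s(J-G),\qquad U(J)=-\delta J^2+2J+2+G(2\delta J+3).$$
The quadratic $U$ is concave, with
$$U(G)>0,\qquad U(6)=\frac{288-49.6n-n^2}{n(n+4)}<0.$$
This proves the claim for $J\ge6$. It also shows that $s(J)=U(J)/(4J-4G)$ is convex for $J>G$, with $s(6)<0$. Moreover
$$s(3)=\frac{11.6n-2.8+72/n}{6.4n+48}$$
is less than $1$ for $n=6$, less than $1.15$ for $n\le12$, and less than $1.82$ for all $n\ge6$. In each case $s(3)^2<\delta(n-3)/2$.

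Suppose that $3<J<6$ and $C(t)\ge0$. Then $C(t+s)=0$ for some $s\in[0,s(J)]$, and (10) gives $s(J)^2\ge\delta(n-J)/2$. But convexity gives
$$s(J)^2\le s(3)^2\,\frac{6-J}3<\frac\delta2(n-3)\frac{6-J}3\le\frac\delta2(n-J).$$
This contradiction proves the claim.

Now take $k=t$ in (10). Since $m_0(J-n)=(1+J)(m_0-m)$, we get
$$W(J)\,q'\le2(m_0-m),\qquad W(J):=-\frac{C(t)}{1+J}=\frac J{1+J}\Big(\delta J-\frac{c(t)_+}{DJ}\Big)-2.$$
The ratio $c(t)/J$ decreases with $J$, so $W$ increases from any point at which it is positive. By the claim, $W(J)>0$ and $W(n)>0$. As $m_0-m$ has the sign of $J-n$, it follows that
$$q'\le\frac{2(m_0-m)}{W(n)}.$$
Summing over an eigenbasis gives $1/r-1\le0$. Hence $r=1$, and Theorem 2 is proved. ∎

## 5. Dimension three

Now $p=6$ and $\beta=4\alpha/3=0.8399\ldots$. Since $E(|u|)=E(u)$, it suffices to consider functions with
$$u\ge0,\qquad \int u^6=1,\qquad \int\xi u^6=0,\qquad E(u)\le1. \tag{11}$$
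We reset the notation:
$$\mu=u^6\sigma,\qquad r=\int u^2,\qquad z=\int u,\qquad \zeta=\int u^5,\qquad M=\int\xi\xi^T\,d\mu.$$
Let $m=1-s$ be the largest eigenvalue of $M$, and put
$$\Theta=\Big[\frac2\pi+\Big(1-\frac2\pi\Big)\operatorname{tr}M^2\Big]^{2/3},\qquad A_j=1+\beta j(j+2).$$
Sections 5.1 to 5.4 apply to every $u$ satisfying (11).

### 5.1. A lower bound for $1-\Theta$

Let $x=e\cdot\xi$, where $e$ is a unit vector with $Me=me$. Integrating $(1\mp x)(x\pm m)^2\ge0$ against $\mu$ shows that $m_3=\int x^3\,d\mu$ satisfies $|m_3|\le m(1-m)$.

Apply (1) and (2) with $\chi_\pm=\sqrt{(1\pm x)/2}$, for which $\sum|\nabla\chi_\pm|^2=\frac14$. By concavity of the cube root,
$$1-(1-\beta)r\ge\frac\alpha2\sum_\pm(1+3m\pm m_3)^{1/3}\ge\frac12\Big[\Big(1-\frac s2\Big)^{2/3}+\Big(1-\frac s2-\frac{s^2}4\Big)^{1/3}\Big]=:1-H(s).$$
Thus $0.16r\le H(s)$. The function $H$ is convex and increasing, with $H(0)=0$.

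Since $\operatorname{tr}M^2\le\min(m,\,m^2+s^2)$, we also have $1-\Theta\ge\varphi(\min(s,\frac12))$, where
$$\varphi(s)=1-\big[1-2(1-\tfrac2\pi)s(1-s)\big]^{2/3}.$$
This function is concave and increasing on $[0,\frac12]$, with $\varphi(0)=0$. Considering $s\le s_*$ and $s\ge s_*$ separately gives
$$1-\Theta\ge\varphi(s_*)\min\Big(1,\frac{0.16r}{H(s_*)}\Big)\qquad(0<s_*\le\tfrac12).$$
We have $\varphi(\frac18)>0.0537$, $H(\frac18)<0.0324$, $\varphi(0.39)>0.1188$ and $H(0.39)<0.1097$. Therefore
$$1-\Theta\ge0.265r\quad(r\le0.2),\qquad 1-\Theta\ge0.173r\quad(r\le0.68). \tag{12}$$

### 5.2. An upper bound for $1-\Theta$

Let $f=u^5$ and $y=v\cdot\xi$, where $v$ is a uniformly random unit vector. Centering gives $\int y_\pm\,d\mu=\frac12\int|y|\,d\mu$. By (1) and Hölder's inequality,
$$\sum_\pm\langle y_\pm f,P^{-1}(y_\pm f)\rangle\le\sum_\pm\Big(\int y_\pm\,d\mu\Big)^{4/3}\Big(\int y_\pm^2\,d\mu\Big)^{1/3}\le\alpha\Big(\int|y|\,d\mu\Big)^{4/3}\Big(\int y^2\,d\mu\Big)^{1/3}.$$
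If $\xi\cdot\xi'=\cos\theta=t$, then
$$4\,\mathbb E\,|y(\xi)y(\xi')|=\frac2\pi\big(\sqrt{1-t^2}+t\arcsin t\big)\le\frac2\pi+\Big(1-\frac2\pi\Big)t^2,$$
because the middle expression is convex in $t^2$. Multiply the previous inequality by $4/\alpha$, average over $v$, and use Hölder's inequality in $v$. This gives $\langle f,Kf\rangle\le\Theta$, where $K=\frac4\alpha\mathbb E\sum_\pm y_\pm P^{-1}y_\pm$.

The Green function of $P$ on $\mathbb S^3$ is $3\pi/(8|\xi-\xi'|)$. So $K$ has kernel
$$\frac{k(\theta)}{4\beta\sin(\theta/2)},\qquad k(\theta)=\sin\theta+(\pi-\theta)\cos\theta.$$
From $k''+k=2\sin\theta$ we get
$$\int_0^\pi k(\theta)\sin\lambda\theta\,d\theta=\frac{\pi\lambda}{\lambda^2-1}+\frac{2\sin\pi\lambda}{(\lambda^2-1)^2}.$$
Hence the eigenvalue $\kappa_j$ of $K$ on spherical harmonics of degree $j$ satisfies, with $d=j(j+2)-\frac14$,
$$\beta\kappa_j=\frac1{\pi(j+1)}\int_0^\pi k(\theta)\cos\frac\theta2\,\sin\big((j+1)\theta\big)\,d\theta=\frac d{d^2-1}+(-1)^j\frac{4d+2}{\pi(d^2-1)^2}.$$
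For $j\ge2$ we have $d>7$, and this expression is at least $1/(d+\frac14)$. Together with direct evaluation at $j=0,1,2$, this shows that all $\kappa_j$ are positive and
$$\kappa_0>0.748,\qquad A_j-\kappa_j^{-1}>0.9\quad(j\ge1),\qquad \kappa_2-A_2^{-1}>0.03.$$

Let $u_j,f_j$ be the components of degree $j$. Since $1\le2\langle f,u\rangle-E(u)$,
$$1-\Theta\le-\sum_{j\ge0}\big(\kappa_j\|f_j\|_2^2-2\langle f_j,u_j\rangle+A_j\|u_j\|_2^2\big).$$
Completing squares, either in $f_j$ or in $u_j$, yields
$$1-\Theta\le0.252\zeta^2-(\zeta-z)^2-\max\big\{0.9(r-z^2),\ 0.03\|f_2\|_2^2\big\}. \tag{13}$$

### 5.3. A polynomial inequality

Let $T=3+1/r\ge4$ and $h=u^2-\sqrt T\,u+1$. Expanding the product gives
$$\begin{aligned}&\big[(3T-2)u^2+2\sqrt T(T+1)u+T^2+4\big]h^2\\&\qquad=(3T-2)u^6+(T+1)(T^2-3T+6)u^2+T^2+4-2\sqrt T\big[(2T-3)u^5+(T^2-T+3)u\big].\end{aligned}$$
The left side is at least $(T^2+4)h^2$. Integrate and divide by $2T^{3/2}(T+1)$. With $\vartheta=\frac{2T-3}{T(T+1)}$, we obtain
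$$z+\vartheta\Big[\zeta-z+\frac{T^2+4}{2\sqrt T(2T-3)}\int h^2\Big]\le z_0:=\frac{1+r}{\sqrt T},\qquad r-z_0^2=\frac{r^2(1-r)}{1+3r}. \tag{14}$$

### 5.4. Every function satisfying (11) has $r>0.68$

*Suppose $r\le0.2$.* We use
$$c\zeta^2-(\zeta-z)^2\le\frac c{1-c}z^2\le\frac c{1-c}r\qquad(0<c<1).$$
By (13), $1-\Theta\le0.337r$. Since $\varphi(s)\ge0.48s(1-s)$, this gives first $s\le0.2$ and then $s\le r$. With $x$ as in Section 5.1, Hölder's inequality gives
$$\int(1-x^2)u^5\le s^{3/4}r^{1/4}\le r.$$
The function $4x^2-1$ is a spherical harmonic of degree two and norm one. Pairing it with $f$ gives $\|f_2\|_2\ge3\zeta-4r$.

If $\zeta^2\le r$, then (13) gives $1-\Theta\le0.252r$. Otherwise $\|f_2\|_2\ge1.2\zeta$, and (13) gives
$$1-\Theta\le0.2088\zeta^2-(\zeta-z)^2\le0.264r.$$
Both bounds contradict (12).

*Suppose $0.2\le r\le0.68$.* Then $0.18\le\vartheta\le0.25$. Put $Y=\zeta-z$ and $X=z+\vartheta Y$. By (14), $0\le X\le z_0$. Substituting,
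$$0.252\zeta^2+0.9z^2-Y^2\le1.152X^2+0.09X|Y|-0.75Y^2\le1.155z_0^2.$$
So (13) gives
$$1-\Theta\le r\Big(0.255-1.155\,\frac{r(1-r)}{1+3r}\Big)<0.173r,$$
because the concave function $r(1-r)/(1+3r)$ exceeds $0.0715$ at both endpoints. This also contradicts (12).

### 5.5. One first variation

Let $a\le1$ be the infimum of $E(u)$ over functions for which $u^6\sigma$ is a centered probability measure. Let $u$ run through any sequence satisfying (11) with $E(u)\to a$. **We show that $r\to1$.**

This proves Theorem 1. First, $E(u)\ge r$ gives $a=1$. Then, for a function giving equality, the constant sequence shows that $r=1=E(u)$, so $\nabla u=0$.

We know that $r>0.68$. Since $H(0.38)<0.107<0.16r$, we get $m<0.62$. By (1), $a\ge\alpha+0.68\gamma>0.88$. Put
$$v_1=\int\xi u,\qquad v_2=\int\xi u^2,\qquad B=\frac{6\gamma}a(I-M)^{-1}v_2,\qquad \psi=1+B\cdot\xi.$$

The implicit function theorem gives $\eta(t)$ such that $(u+t\psi)^6\sigma$ satisfies (3), with
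$$\eta(0)=0,\qquad \eta'(0)=6(I-M)^{-1}\int\xi\,u^5\psi.$$
By (4), the function
$$t\mapsto E_{\eta(t)}(u+t\psi)-a\|u+t\psi\|_6^2$$
is nonnegative, and its value at $t=0$ is $o(1)$. Since $I-M\ge0.38I$ and $\|u\|_6=1$, it is defined on a fixed interval around $0$ and has uniformly bounded second derivative there. So its derivative at $0$ is $o(1)$. This says
$$z+A_1B\cdot v_1=a\int\big(1-(B\cdot\xi)^2\big)u^5+o(1)\le\zeta+o(1).$$

Bessel's inequality for the orthonormal functions $2\xi_i$ gives $\int h^2\ge4|v_2-w|^2$, where $w=\sqrt T\,v_1$. Since $4\le T<4.48$, the coefficient of $\int h^2$ inside the bracket in (14) is at least $0.95$. In an eigenbasis of $M$, with eigenvalues $m_i$, that bracket is therefore at least
$$\sum_i\big[L_iv_{2,i}w_i+3.8(v_{2,i}-w_i)^2\big]-o(1),\qquad L_i=\frac{6\gamma A_1}{a(1-m_i)\sqrt T}\in[3.6,\,11.7].$$
Each summand is at least $(L_i-L_i^2/15.2)w_i^2\ge\frac52w_i^2$. As $\vartheta T\ge1$, (14) gives
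$$z_0-z\ge\tfrac52|v_1|^2-o(1).$$
Hölder's inequality gives $z\ge r^{5/4}>\frac12$, and clearly $z_0>\frac12$. So also $z_0^2-z^2\ge\frac52|v_1|^2-o(1)$.

Finally, the first two nonzero eigenvalues of $-\Delta$ on $\mathbb S^3$ are $3$ and $8$, and $\|u_1\|_2^2=4|v_1|^2$. Therefore
$$1-r\ge\beta\|\nabla u\|_2^2\ge8\beta\big(r-z^2-\tfrac52|v_1|^2\big)\ge8\beta(r-z_0^2)-o(1)=\frac{8\beta r^2}{1+3r}(1-r)-o(1).$$
For $r>0.68$, the factor $8\beta r^2/(1+3r)$ exceeds $1.02$. Hence $r\to1$, and Theorem 1 is proved. ∎
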